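\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{pb}{Problem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Positive eigenvalues of graphs without short odd cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} Li, Sun and Yu proved that every $\{C_3,C_5,\ldots,C_{2k+1}\}$-free graph satisfies $\lambda_1^{2k}+\lambda_2^{2k}\le\frac12\Tr(A^{2k})$. They asked for the corresponding bound on the sum $s_k^+$ of the $2k$-th powers of all positive eigenvalues. We determine the best constant $c$ in $s_k^+\le c\Tr(A^{2k})$ for every $k$. It is $(r-1)^{2k-1}/((r-1)^{2k-1}+1)$ for $r$-colorable graphs in this class, and $1$ for the whole class. Thus even a triangle-free graph can have almost all of its square energy on its positive eigenvalues. We also show that the constant $\frac12$ already fails for three eigenvalues. For one or two eigenvalues of a non-bipartite graph, we strengthen the inequalities of Li, Sun and Yu. The new bounds are attained by $C_{2k+3}$, for every $k$ in the case of one eigenvalue and for all large $k$ in the case of two.

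\vspace{2mm}\noindent{\it Keywords:} Eigenvalue; Odd girth; Positive $p$-energy; Chromatic number

\section{Introduction}
We first review the earlier work and then state our results.

\subsection{Background and definitions}
All graphs are finite and simple. For a graph $G$ of order $n$, let $\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of its adjacency matrix $A(G)$. For $k\ge1$, let $\cG_k$ be the class of $\{C_3,C_5,\ldots,C_{2k+1}\}$-free graphs with at least one edge. We write $G\to H$ if there is a homomorphism from $G$ to $H$. A \emph{blow-up} of a graph has a stable set in place of each vertex and a complete bipartite graph in place of each edge.

Let $p\ge1$. The Schatten norm $\|M\|_p$ of a matrix $M$ is the $\ell_p$-norm of its singular values. For a nonzero Hermitian matrix $M$, put
$$
\cE_p^+(M)=\sum_{\lambda_i(M)>0}\lambda_i(M)^p,\qquad
\cE_p^-(M)=\sum_{\lambda_i(M)<0}|\lambda_i(M)|^p,\qquad
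\rho_p(M)=\frac{\cE_p^+(M)}{\|M\|_p^p}.
$$
For a graph $G$, these symbols refer to $A(G)$. We write $s_k^\pm=\cE_{2k}^\pm$, so that $\rho_{2k}(G)=s_k^+(G)/\Tr(A^{2k}(G))$.

Bollob\'as and Nikiforov \cite{BN} conjectured that $\lambda_1^2+\lambda_2^2\le2m(1-1/\omega)$ for every non-complete graph with $m$ edges and clique number $\omega$. Lin, Ning and Wu \cite{LNW} proved the triangle-free case. The full conjecture was recently settled by Coutinho, Liu, Spier, Tang and Zhang (see \cite{ZY}). Li, Sun and Yu extended the results of \cite{LNW} to larger odd girth.

\begin{thm}[\cite{LSY}]\label{old}
Let $G\in\cG_k$ have at least $2k+1$ vertices. Then $\lambda_1^{2k}+\lambda_2^{2k}\le\frac12\Tr(A^{2k}(G))$. If $G$ is non-bipartite, then also
$$
\lambda_1^{2k}\le\frac{\Tr(A^{2k}(G))}2-\Big(2\cos\frac{\pi}{k+2}\Big)^{2k}.
$$
\end{thm}

They also asked for a version that involves all positive eigenvalues.

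\begin{pb}[{\cite[Problem 2]{LSY}}]\label{pb}
Determine the upper bound on $s_k^+(G)$ for $G\in\cG_k$.
\end{pb}

A bipartite graph has $s_k^+=\frac12\Tr(A^{2k})$, and large odd girth is known to force some symmetry of the spectrum. Indeed, $(\lambda_1+\lambda_n)/n\to0$ as the odd girth grows; see Abiad, Taranchuk and van Veluw \cite{ATV}, Yip \cite{Yip} and Wang \cite{Wang}. For $k=1$, Liu, Tang and Zhang \cite{LTZ} bounded $s_1^+$ in terms of the order and the clique number. Elphick and Linz \cite{EL} showed that both $s_1^+/s_1^-$ and $s_1^-/s_1^+$ are unbounded, using graphs with large cliques. The closest result to Problem~\ref{pb} that we know of is due to Elphick, Tang and Zhang. Its case $p=2$ is a theorem of Ando and Lin \cite{AL}.

\begin{thm}[\cite{ETZ}]\label{etz}
If $p>1$ and $G$ is an $r$-colorable graph with at least one edge, then $\cE_p^+(G)\le(r-1)^{p-1}\cE_p^-(G)$.
\end{thm}

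Equality holds for $K_r$. We shall see that the constant cannot be lowered for $p=2k$ by excluding short odd cycles.

\subsection{Main results}
We begin by strengthening both parts of Theorem~\ref{old} for non-bipartite graphs.

\begin{thm}\label{sharp}
Let $G\in\cG_k$ be non-bipartite, and let $\mu_1\ge\cdots\ge\mu_{2k+3}$ be the eigenvalues of $C_{2k+3}$. Put $D_k=\frac{2k+3}2\binom{2k}k-4^k$.
\begin{itemize}
\item[{\rm(i)}] $\lambda_1^{2k}\le\frac12\Tr(A^{2k}(G))-D_k$.
\item[{\rm(ii)}] $\lambda_1^{2k}+\lambda_2^{2k}\le\frac12\Tr(A^{2k}(G))-\frac12\sum_{i=3}^{2k+1}\mu_i^{2k}$.
\item[{\rm(iii)}] If $k\ge k_0$, where $k_0$ is an absolute constant, then $\lambda_1^{2k}+\lambda_2^{2k}\le\frac12\Tr(A^{2k}(G))-(D_k-\mu_2^{2k})$.
\end{itemize}
In each of {\rm(i)} and {\rm(iii)}, equality holds exactly when $G$ is $C_{2k+3}$ apart from isolated vertices.
\end{thm}

Each subtracted term is $(1+o(1))4^k\sqrt{k/\pi}$ as $k\to\infty$. The corresponding terms in Theorem~\ref{old} are less than $4^k$ for one eigenvalue and $0$ for two.

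Next, no value of $k$ allows a third eigenvalue in Theorem~\ref{old}.

\begin{thm}\label{three}
For every $k\ge1$, some blow-up $G$ of $C_{2k+5}$ satisfies $\lambda_1^{2k}+\lambda_2^{2k}+\lambda_3^{2k}>\frac12\Tr(A^{2k}(G))$ and $\lambda_3>0$.
\end{thm}

Our principal result answers Problem~\ref{pb} by giving the best bound of the form $c\Tr(A^{2k}(G))$.

\begin{thm}\label{main}
For all integers $k\ge1$ and $r\ge2$,
$$
\sup\left\{\frac{s_k^+(G)}{\Tr(A^{2k}(G))}:\ G\in\cG_k,\ \chi(G)\le r\right\}=\frac{(r-1)^{2k-1}}{(r-1)^{2k-1}+1}.
$$
In particular, the supremum over all of $\cG_k$ is $1$. Both statements remain true if $\cG_k$ is replaced by $\cG_l$ for any $l\ge1$.
\end{thm}

We deduce this from a more general statement, which may be viewed as a spectral analogue, for odd girth, of the sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl \cite{NR}.

\begin{thm}\label{transfer}
Let $l\ge1$ be an integer and let $p>1$ be a real number with $p\notin\{3,5,\ldots,2l+1\}$. For every graph $H$ with at least one edge and every $\varepsilon>0$, there is a graph $G\in\cG_l$ such that $G\to H$ and $|\rho_p(G)-\rho_p(H)|<\varepsilon$.
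\end{thm}

The listed exponents must be excluded. For each of them $\Tr(A^p(G))=0$, and so $\rho_p(G)=\frac12$, for every $G\in\cG_l$.

Section 2 collects standard tools. Theorems~\ref{sharp} and~\ref{three} are proved in Section 3. Theorems~\ref{main} and~\ref{transfer} are proved in Section 4, which does not depend on Section 3. Section 5 contains remarks and open questions.

\section{Preliminaries}
For a graph $G$ of order $n$, put $a_i(G)=\max\{\lambda_i,0\}$ and $b_i(G)=\max\{-\lambda_{n+1-i},0\}$, with both equal to $0$ for $i>n$. The Perron--Frobenius theorem gives $b_1(G)\le a_1(G)$. Cauchy's interlacing theorem gives the following.

\begin{lem}[\cite{BH}]\label{interlace}
If $H$ is an induced subgraph of $G$, then $a_i(G)\ge a_i(H)$ and $b_i(G)\ge b_i(H)$ for all $i$.
\end{lem}

Let $T_{1,1,n-3}$ be the tree formed from the path $P_{n-1}$ by attaching a leaf to its second vertex.

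\begin{lem}[\cite{BH}]\label{spectra}
The eigenvalues of $C_n$ are $2\cos\frac{2j\pi}n$, $0\le j<n$. Those of $T_{1,1,n-3}$ are $0$ and $2\cos\frac{(2j-1)\pi}{2n-2}$, $1\le j<n$.
\end{lem}

The next lemma follows from Lidskii's theorem.

\begin{lem}[\cite{Bhatia}]\label{mirsky}
For $p\ge1$ and Hermitian matrices $M,M'$ of the same order, $\sum_i|\lambda_i(M)-\lambda_i(M')|^p\le\|M-M'\|_p^p$. Consequently, if $\|M_n-M_n'\|_p=o(\|M_n\|_p)$, then $\rho_p(M_n)-\rho_p(M_n')\to0$.
\end{lem}

We also use two elementary facts.

\begin{lem}\label{elementary}
{\rm(i)} If $r_0,\ldots,r_L$ are distinct positive numbers and $s_0,\ldots,s_L$ are distinct real numbers, then the matrix $(r_i^{s_j})$ is nonsingular.

{\rm(ii)} For every vector $w$ of a $d$-dimensional Euclidean space, there is an orthonormal basis whose members all have inner product $\|w\|/\sqrt d$ with $w$.
\end{lem}
\begin{proof}
By Rolle's theorem and induction, a nontrivial combination of the functions $s\mapsto r_i^s$ has at most $L$ real zeros. This gives (i). For (ii), map the standard basis by an isometry that sends $\frac{\|w\|}{\sqrt d}(1,\ldots,1)$ to $w$.
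\end{proof}

\section{Proofs of Theorems \ref{sharp} and \ref{three}}
As in \cite{LNW,LSY}, we combine a vanishing odd trace with interlacing on a shortest odd cycle. The use of $T_{1,1,2k}$ comes from \cite{LSY}. The idea of applying interlacing to the whole spectrum appears in the work of Li and Peng \cite{LP}.

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
Put $p=2k$, $q=2k+1$, $C=C_{2k+3}$, $a_i=a_i(G)$ and $b_i=b_i(G)$. A shortest odd cycle of $G$ is induced, and its length $\ell$ is at least $2k+3$. By Lemma~\ref{spectra}, $a_i(C_L)$ and $b_i(C_L)$ are nondecreasing in odd $L$. So Lemma~\ref{interlace} gives
\begin{equation}\label{dom}
a_i\ge a_i(C_L),\quad b_i\ge b_i(C_L)\qquad\text{for all $i$ and all odd $L$ with $2k+3\le L\le\ell$.}
\end{equation}
For such $L$ we have $\Tr(A^q(G))=\Tr(A^q(C_L))=0$ and $\Tr(A^p(C_L))=L\binom{2k}k$.

(i) Let $\Phi(G)=\Tr(A^p(G))-2\lambda_1^p$, so that $\Phi(C)=2D_k$. For $x>0$, define
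\begin{align*}
N(x)&=|\{i:b_i>x\}|-|\{i:b_i(C)>x\}|,\\
M(x)&=|\{i\ge2:a_i>x\}|-|\{i\ge2:a_i(C)>x\}|.
\end{align*}
Both functions are nonnegative by \eqref{dom}. Let $I$ be the indicator function of $[2,\lambda_1)$. The vanishing of the two $q$-th traces gives $\int_0^\infty x^p(N-M-I)\,dx=0$. Hence, with $t=\max\{2,b_1\}$,
\begin{align*}
\frac{\Phi(G)-\Phi(C)}p&=\int_0^\infty x^{p-1}(N+M-I)\,dx\\
&=\int_0^\infty x^{p-1}\Big[\Big(1-\frac xt\Big)(N-I)+\Big(1+\frac xt\Big)M\Big]dx.
\end{align*}
We have $I=0$ on $(0,2)$, $N\ge1$ on $[2,t)$, and $N=0$ on $[t,\infty)$. Thus the last integrand is nonnegative, which proves (i).

If equality holds, then $M=0$ and $N=I$ almost everywhere. In particular $N=0$ on the nonempty interval $(b_1(C),2)$, so $b_1<2$. It follows that $N=I=0$. Thus $G$ and $C$ have the same nonzero eigenvalues, and $G$ has exactly $2k+3$ edges. Since $G$ contains $C_\ell$, it is $C$ apart from isolated vertices. The converse is clear.

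(ii) Let $\Psi(G)=\Tr(A^p(G))-2\lambda_1^p-2\lambda_2^p$. By \eqref{dom}, $\lambda_2$ and $b_2$ are positive. Put
$$
f(x)=x^p-\frac{p\,x^q}{q\,b_2},\qquad g(x)=x^p+\frac{p\,x^q}{q\,b_2}.
$$
Since $\sum a_i^q=\sum b_i^q$,
$$
\Psi(G)=f(b_1)-f(a_1)+f(b_2)-f(a_2)+\sum_{i\ge3}\big(f(b_i)+g(a_i)\big).
$$
The function $f$ increases on $[0,b_2]$ and decreases afterwards. Therefore $f(b_1)\ge f(a_1)$ and $f(b_2)\ge f(a_2)$. Let $m_s(L)$ be the sum of the $s$-th powers of the eigenvalues of $C_L$ other than the two largest and the two smallest. Applying \eqref{dom} to the terms with $i\ge3$ gives
\begin{equation}\label{psi}
\Psi(G)\ge m_p(L)+\frac p{q\,b_2}\,m_q(L)+\big(a_4^p-a_4(C_L)^p\big),
\end{equation}
where the last bracket is nonnegative.

Direct calculation gives $m_3(5)>0$ and $m_5(7)>0$. For $k\ge3$, put
$$
c=\cos^q\frac\pi L\ge1-\frac{q\pi^2}{2(q+2)^2}>0.57.
$$
As $0<\cos\frac{2\pi}L\le\cos^4\frac\pi L$, we get
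$$
2^{-q}m_q(L)=2c-1-\cos^q\frac{2\pi}L\ge2c-1-c^4=(1-c)(c^3+c^2+c-1)\ge0.
$$
Now (ii) follows from \eqref{psi} with $L=2k+3$.

(iii) Suppose that $G$ is not $C$ apart from isolated vertices. We must show that $\Psi(G)>\Psi(C)$. All asymptotic terms below depend only on $k$. If $\theta=O(1/k)$, then $\cos^{2k}\theta=1-k\theta^2+O(k^{-2})$. Hence
\begin{equation}\label{gap}
\Psi(C)-m_p(2k+3)=4^k\Big(2\cos^{2k}\frac\pi{2k+3}-1-\cos^{2k}\frac{2\pi}{2k+3}\Big)=\Big(\frac12+o(1)\Big)\frac{\pi^24^k}k.
\end{equation}

{\bf Case 1.} $\ell\ge2k+5$. The difference $m_p(2k+5)-m_p(2k+3)=2\binom{2k}k+O(4^k/k)$ exceeds \eqref{gap} for large $k$. So \eqref{psi} with $L=2k+5$ suffices.

{\bf Case 2.} $\ell=2k+3$, and a vertex $v$ outside the cycle has a neighbor on it. By the minimality of $\ell$, any two neighbors of $v$ on the cycle are at distance two along it. We may therefore label the cycle $u_1u_2\ldots u_\ell$ so that $v$ is adjacent to $u_1$, possibly to $u_3$, and to no other $u_i$. The cycle with $u_3$ deleted and $v$ added induces $T_{1,1,2k}$. Thus $a_4\ge2\cos\frac{7\pi}{4k+4}$, while $a_4(C)=2\cos\frac{4\pi}{2k+3}$. This gives
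$$
a_4^p-a_4(C)^p\ge\Big(\frac{15}{16}+o(1)\Big)\frac{\pi^24^k}k,
$$
which exceeds \eqref{gap} for large $k$. So \eqref{psi} with $L=2k+3$ suffices.

{\bf Case 3.} $G$ is the disjoint union of $C$ and a graph $G'$ with an edge. If the two largest eigenvalues both come from $C$, then $\Psi(G)=\Psi(C)+\Tr(A^p(G'))>\Psi(C)$. Otherwise, apply Theorem~\ref{old} to $G'$, adding isolated vertices if necessary. This gives $\Psi(G)\ge\Phi(C)>\Psi(C)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{three}]
Let $n=2k+5$. Give six consecutive edges of $C_n$ weight $1$ and the other $2k-1$ edges weight $\eta$. The weighted adjacency matrix $A_\eta$ has characteristic polynomial $F_\eta(x)-2\eta^{2k-1}$, where the weighted matching polynomial $F_\eta$ is odd. From the spectrum of $P_7$,
$$
F_0(x)=x^{2k-1}\prod_{i=1}^3(x^2-\theta_i^2),\qquad\theta_i=2\cos\frac{i\pi}8.
$$
As $\eta\to0^+$, the polynomial $F_\eta$ has simple roots $\pm\theta_i(\eta)\to\pm\theta_i$. Since $F_0'$ is even, the mean value theorem shows that the eigenvalues of $A_\eta$ near $\pm\theta_i$ are
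$$
\pm\theta_i(\eta)+(2+o(1))\frac{\eta^{2k-1}}{F_0'(\theta_i)}.
$$
All other eigenvalues are $O(\eta)$ by Lemma~\ref{mirsky}. Therefore
$$
2\sum_{i=1}^3\lambda_i(A_\eta)^{2k}-\Tr(A_\eta^{2k})=4k\,\eta^{2k-1}\left(\sum_{i=1}^3\frac{\theta_i^{-1}}{\prod_{j\ne i}(\theta_i^2-\theta_j^2)}+o(1)\right).
$$
The sum on the right is a second divided difference of the strictly convex function $z^{-1/2}$, so it is positive. Fix a small rational $\eta>0$ for which the left side and $\lambda_3(A_\eta)$ are positive.

Let $w_i$ be the weight of the edge $\{i,i+1\}$, with indices modulo $n$. As $n$ is odd, the rational numbers $n_i=w_iw_{i+1}^{-1}w_{i+2}\cdots w_{i+n-1}$ satisfy $n_in_{i+1}=w_i^2$. Let $d$ be a common denominator of them. The blow-up of $C_n$ with classes of sizes $dn_i$ has the same nonzero eigenvalues as $dA_\eta$, and so it is the required graph.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{transfer}}
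A \emph{weighted graph} is a nonzero symmetric matrix $A$ with nonnegative entries and zero diagonal. Its positive entries form the edges of a graph $\Gamma(A)$.

If $R$ is positive definite, then $\rho_p(A\otimes R)=\rho_p(A)$. This value is unchanged when we choose a different orthonormal basis above each vertex of $\Gamma(A)$. Lemma~\ref{gadget} supplies bases that keep all entries nonnegative and create an edge lying on no short odd cycle. Lemma~\ref{step} shows that, in a high tensor power, such edges carry almost all of the norm. Lemma~\ref{unweight} removes the weights. Tensor products were used for a related purpose by Alon and Szegedy \cite{AS}.

\begin{lem}\label{gadget}
Let $h\ge1$ be an integer, and let $p>1$ with $p\ne2h+1$. There are a positive definite matrix $R$ and orthogonal matrices $X_0=Y_0$, $X_1,\ldots,X_h$, $Y_1,\ldots,Y_h$, all of the same order, with the following properties.
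\begin{itemize}
\item[{\rm(a)}] The matrices $X_j^TRY_j$ $(0\le j\le h)$, $X_j^TRX_{j-1}$ and $Y_j^TRY_{j-1}$ $(1\le j\le h)$ are entrywise nonnegative.
\item[{\rm(b)}] The $(1,1)$-entry of $X_h^TR^sY_h$ is positive for $s=1$ and for $s=p-1$, and is zero for $s=2h$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Lambda=\{1,3,\ldots,2h-1\}\cup\{2h+1-p\}$ and $L=|\Lambda|$. Note that $0\notin\Lambda$. Fix $0<r_0<\cdots<r_L<1$. By Lemma~\ref{elementary}(i), there are real numbers $c_i$ with $\sum c_i=-1$ and $\sum c_ir_i^{-s}=0$ for all $s\in\Lambda$. Let $\tau$ be the positive measure with mass $1+|c_i|+c_i$ at $r_i$ and mass $1+|c_i|$ at $-r_i$, for each $i$. Then
\begin{equation}\label{moments}
\int\sgn(z)\,d\tau=-1,\qquad\int\sgn(z)|z|^{-s}\,d\tau=0\quad(s\in\Lambda).
\end{equation}
Add a new point $*$ to the support of $\tau$. Let $W$ be the space of real functions on the resulting finite set, with inner product
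$$
\langle f,g\rangle=f(*)g(*)+\int fg\,d\tau.
$$
Using a fixed orthonormal basis of $W$, we regard operators on $W$ as matrices and ordered orthonormal bases as orthogonal matrices.

For small $\eta>0$, define $t\in W$ by $t(*)=1$ and $t(z)=\eta z$ on the support of $\tau$. Let $R$ be multiplication by $|t|$ and let $S$ be multiplication by $\sgn t$. Then $R$ is positive definite, and $S$ is a symmetric orthogonal matrix commuting with $R$. For unit vectors $f,g$,
\begin{equation}\label{heavy}
\min\{\langle f,Rg\rangle,\langle f,RSg\rangle\}\ge f(*)g(*)-\eta.
\end{equation}

For $0\le j\le h$ and polynomials $f,g$, put
$$
[f,g]_j=\big\langle|t|^{-j}f(t),\,|t|^{-j}g(t)\big\rangle=f(1)g(1)+\eta^{-2j}\int f(\eta z)g(\eta z)z^{-2j}\,d\tau.
$$
Since $\tau$ has more than $h$ atoms, this form has monic orthogonal polynomials
$$
\pi_{j,i}(x)=x^i-d_{j,i}x^{i-1}+\cdots\qquad(0\le i\le j),
$$
where $d_{j,0}=0$. Let $\xi_{j,i}$ be the unit vector in the direction of $|t|^{-j}\pi_{j,i}(t)$. Then $\xi_{j,0},\ldots,\xi_{j,j}$ are orthonormal.

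\begin{fact}\label{f1}
As $\eta\to0$, the ratio $d_{j,i}/\eta^{2(j-i+1)}$ has a finite positive limit for $1\le i\le j$. Moreover, $\xi_{j,i}(*)\to0$ for $i<j$, and $\xi_{j,j}(*)$ has a limit in $(0,1)$.
\end{fact}
\begin{proof}[\bf Proof of Fact \ref{f1}]
Fix $j$. Let $u_0,\ldots,u_j$ be the monic orthogonal polynomials of the measure $z^{-2j}d\tau$, with squared norms $n_0,\ldots,n_j$. These do not depend on $\eta$. By \eqref{moments}, the moments of this measure of orders $1,3,\ldots,2j-1$ vanish. As $u_i$ is determined by the moments of order at most $2i-1$, it is unchanged when the measure is symmetrized. Hence $u_i$ has no term of degree $i-1$.

The monic polynomials $v_i(x)=\eta^iu_i(x/\eta)$ are orthogonal for the integral part of $[\cdot,\cdot]_j$, with squared norms $\eta^{2(i-j)}n_i$. Also $v_i(1)\to1$. Put
$$
K_i(x)=\sum_{l<i}\frac{\eta^{2(j-l)}}{n_l}\,v_l(1)v_l(x),\qquad\kappa_i=\frac{v_i(1)}{1+K_i(1)}.
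$$
If $\deg g<i$, then the integral part of $[K_i,g]_j$ equals $g(1)$. The polynomial $v_i-\kappa_iK_i$ takes the value $\kappa_i$ at $1$, so it is $[\cdot,\cdot]_j$-orthogonal to every such $g$. Hence $\pi_{j,i}=v_i-\kappa_iK_i$. (This is Uvarov's classical formula for adding a point mass.) Reading off the coefficient of $x^{i-1}$, and using $[\pi_{j,i},\pi_{j,i}]_j=[\pi_{j,i},v_i]_j$, we obtain
$$
d_{j,i}=\frac{\kappa_iv_{i-1}(1)}{n_{i-1}}\,\eta^{2(j-i+1)}\quad(i\ge1),\qquad
\xi_{j,i}(*)=\frac{\kappa_i}{\sqrt{\kappa_iv_i(1)+\eta^{2(i-j)}n_i}}.
$$
Since $K_i(1)=O(\eta^2)$, we have $\kappa_i\to1$, and the fact follows.
\end{proof}

Let $\varphi$ be the indicator function of $*$. It is a unit vector with $\langle\varphi,f\rangle=f(*)$. For $j\ge1$, Fact~\ref{f1} shows that the component of $\varphi$ orthogonal to $\xi_{j,0},\ldots,\xi_{j,j}$ has norm bounded away from $0$. By Lemma~\ref{elementary}(ii), this list extends to an orthonormal basis $X_j$ whose new members have values at $*$ bounded below by a positive constant. Put $Y_j=SX_j$.

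For $j=0$, the vector $\xi_{0,0}$ is a positive constant function. It is orthogonal to $S\xi_{0,0}$ by \eqref{moments}. These two vectors do not depend on $\eta$. Their span does not contain $\varphi$, since each of them takes equal values at $*$ and $r_0$. We extend this pair in the same way to an orthonormal basis $X_0=Y_0$.

Call the vectors $\xi_{j,i}$ with $i<j$ \emph{light}, and call all other members of $X_0,\ldots,X_h$ \emph{heavy}. The values of the heavy vectors at $*$ are bounded below by a positive constant. By \eqref{heavy} and Fact~\ref{f1}, we can fix $\eta$ so small that
\begin{gather}
\langle f,Rg\rangle>0\ \text{ and }\ \langle f,RSg\rangle>0\quad\text{for all heavy }f,g,\label{hh}\\
d_{j,i+1}\ge d_{j,i}\ \text{ and }\ d_{j-1,i}\ge d_{j,i}\quad\text{for }0\le i<j\le h.\label{dd}
\end{gather}
In the next two facts, polynomials with a negative index are zero.

\begin{fact}\label{f2}
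$X_j^TRY_j$ is nonnegative for $0\le j\le h$.
\end{fact}
\begin{proof}[\bf Proof of Fact \ref{f2}]
For $j=0$ this follows from \eqref{hh}. For $j\ge1$ the matrix is $X_j^TRSX_j$, which is symmetric. By \eqref{hh}, it suffices to check the column of a light vector $\xi_{j,i}$. The operator $RS$ is multiplication by $t$, and the three-term recurrence reads
$$
x\pi_{j,i}=\pi_{j,i+1}+(d_{j,i+1}-d_{j,i})\pi_{j,i}+\beta\pi_{j,i-1}
$$
with $\beta\ge0$. By \eqref{dd}, $RS\xi_{j,i}$ is a nonnegative combination of members of $X_j$.
\end{proof}

\begin{fact}\label{f3}
$X_j^TRX_{j-1}$ and $Y_j^TRY_{j-1}$ are nonnegative for $1\le j\le h$.
\end{fact}
\begin{proof}[\bf Proof of Fact \ref{f3}]
Consider first the row of $X_j^TRX_{j-1}$ that belongs to a light vector $\xi_{j,i}$. The vector $R\xi_{j,i}$ is a positive multiple of $|t|^{-(j-1)}\pi_{j,i}(t)$. The quantity $[\pi_{j,i},g]_{j-1}=[\pi_{j,i},x^2g]_j$ vanishes if $\deg g<i-2$, and it is positive if $g$ is monic of degree $i-2$. Hence
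$$
\pi_{j,i}=\pi_{j-1,i}+(d_{j-1,i}-d_{j,i})\pi_{j-1,i-1}+\gamma\pi_{j-1,i-2}
$$
with $\gamma\ge0$. By \eqref{dd}, the row is nonnegative.

Consider next a heavy row and the column of a light vector $\xi_{j-1,l}$, so that $l\le j-2$. The vector $R\xi_{j-1,l}$ is a positive multiple of $|t|^{-j}g(t)$, where $g=x^2\pi_{j-1,l}$ is monic of degree at most $j$. It therefore has a nonnegative inner product with $\xi_{j,j}$ and is orthogonal to the other heavy members of $X_j$. All remaining entries are covered by \eqref{hh}.

For $j\ge2$ we have $Y_j^TRY_{j-1}=X_j^TRX_{j-1}$. Finally, $Y_1^TRY_0=X_1^TRSX_0$. Its heavy rows are positive by \eqref{hh}. Its only light row is nonnegative because $RS\xi_{1,0}$ is a positive multiple of $S\xi_{0,0}$, which is a member of $X_0$.
\end{proof}

Facts~\ref{f2} and~\ref{f3} prove (a). The first member of $X_h$ is a positive multiple of $|t|^{-h}$. So the $(1,1)$-entry of $X_h^TR^sY_h$ is a positive multiple of
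$$
1+\eta^{s-2h}\int\sgn(z)|z|^{s-2h}\,d\tau.
$$
By \eqref{moments}, this equals $1$ for $s\in\{1,p-1\}$ and $0$ for $s=2h$. This proves (b).
\end{proof}

The next lemma raises the odd girth by two.

\begin{lem}\label{step}
Let $h\ge1$ and $p>1$ with $p\ne2h+1$. Let $A$ be a weighted graph such that $\Gamma(A)$ has no odd cycle of length less than $2h+1$. Then there is a sequence of weighted graphs $B_n$ with $\Gamma(B_n)\in\cG_h$, $\Gamma(B_n)\to\Gamma(A)$ and $\lim_n\rho_p(B_n)=\rho_p(A)$.
\end{lem}

\begin{proof}
Take the matrices of Lemma~\ref{gadget}, and let $N$ be their order. Write $\Gamma(A)=(V,E)$ and $m=|E|$. Orient each edge arbitrarily.

Fix an edge $e=(u,v)$, and let $d(w)$ be the distance from a vertex $w$ to $\{u,v\}$. There is no odd closed walk of length at most $2h-1$. Hence a vertex with $d(w)<h$ is strictly closer to one of $u,v$ than to the other. Define
$$
O_w^e=\begin{cases}
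X_{h-d(w)}&\text{if $d(w)<h$ and $w$ is closer to $u$},\\
Y_{h-d(w)}&\text{if $d(w)<h$ and $w$ is closer to $v$},\\
X_0&\text{if $d(w)\ge h$},
\end{cases}
\qquad U^e_{ww'}=(O_w^e)^TRO^e_{w'}.
$$
Let $ww'\in E$. If $d(w)=d(w')<h$, then $w$ and $w'$ are closer to different ends of $e$, for otherwise there is a closed walk of length $2d(w)+1$. If $d(w')=d(w)+1<h$, then they are closer to the same end. Thus in every case $U^e_{ww'}$ or its transpose is one of the matrices in Lemma~\ref{gadget}(a). So $U^e_{ww'}$ is nonnegative.

The matrix $U:=U^e_{uv}=X_h^TRY_h$ does not depend on $e$. It is invertible, and the gradient of $\|\cdot\|_p^p$ at $U$ is
$$
p\,U(U^TU)^{p/2-1}=p\,X_h^TR^{p-1}Y_h.
$$
By Lemma~\ref{gadget}(b), both $U$ and this gradient have a positive $(1,1)$-entry. Decreasing the $(1,1)$-entry of $U$ slightly therefore gives a nonnegative matrix $U'$ with $\|U'\|_p<\|U\|_p=\|R\|_p$.

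Let $M_n$ be the symmetric matrix indexed by $V\times\{1,\ldots,N\}^{E\times\{1,\ldots,n\}}$ whose $(w,w')$-block is
$$
A_{ww'}\bigotimes_{e\in E}(U^e_{ww'})^{\otimes n}.
$$
It is the conjugate of $A\otimes R^{\otimes mn}$ by the block diagonal orthogonal matrix with blocks $\bigotimes_e(O_w^e)^{\otimes n}$. Hence
$$
\rho_p(M_n)=\rho_p(A),\qquad\|M_n\|_p=\|A\|_p\|R\|_p^{mn}.
$$

We form $B_n$ from $M_n$ as follows. For every edge $e=(u,v)$, the $(u,v)$-block has the factor $U^{\otimes n}$ in position $e$. Replace this factor by $U^{\otimes n}-(U')^{\otimes n}$, and change the $(v,u)$-block symmetrically. Then $0\le B_n\le M_n$ entrywise, so the projection to $V$ is a homomorphism from $\Gamma(B_n)$ to $\Gamma(A)$. Schatten norms are multiplicative under tensor products, and so
$$
\|M_n-B_n\|_p\le\Big(\sum_{w,w'}A_{ww'}\Big)\Big(\frac{\|U'\|_p}{\|R\|_p}\Big)^n\|R\|_p^{mn}=o(\|M_n\|_p).
$$
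Thus $B_n\ne0$ for large $n$, and $\rho_p(B_n)\to\rho_p(A)$ by Lemma~\ref{mirsky}.

Suppose that $\Gamma(B_n)$ has a closed walk of length $2h+1$. Choose one of its edges. It joins vertices $(u,\alpha)$ and $(v,\alpha')$, where $e=(u,v)\in E$. The matrices $U$ and $U'$ differ only in the $(1,1)$-entry, so $\alpha_{e,i}=\alpha'_{e,i}=1$ for some $i$. The rest of the closed walk lies above a walk $u=w_0,w_1,\ldots,w_{2h}=v$ of $\Gamma(A)$. Its $(e,i)$-coordinates give a positive term in the $(1,1)$-entry of
$$
U^e_{w_0w_1}U^e_{w_1w_2}\cdots U^e_{w_{2h-1}w_{2h}}=X_h^TR^{2h}Y_h.
$$
All the factors are nonnegative, so this entry is positive. This contradicts Lemma~\ref{gadget}(b). A shorter odd cycle could be extended to a closed walk of length $2h+1$ by repeating an edge. Hence $\Gamma(B_n)\in\cG_h$.
\end{proof}

It remains to remove the weights. For $p\le2$ we use quadratic character sums of the kind that appear in the construction of mutually unbiased bases \cite{WF}.

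\begin{lem}\label{unweight}
Let $p>1$ and $\varepsilon>0$, and let $A$ be a weighted graph. Then there is a graph $G$ with at least one edge such that $G\to\Gamma(A)$ and $|\rho_p(G)-\rho_p(A)|<\varepsilon$.
\end{lem}

\begin{proof}
Write $\Gamma(A)=(V,E)$.

{\bf Case 1.} $p>2$. Scale $A$ so that its entries are at most $1$. Form a random graph $G$ on $V\times\{1,\ldots,n\}$ by joining $(w,i)$ and $(w',i')$ independently with probability $A_{ww'}$. Then $G\to\Gamma(A)$. Let $J_n$ be the all-ones matrix and let $Z=A(G)-A\otimes J_n$. The entries of $Z$ above the diagonal are independent, have mean zero and lie in $[-1,1]$. So $\Tr(Z^2)=O(n^2)$, and $\Tr(Z^4)$ has expectation $O(n^3)$. For some outcome, therefore,
$$
\|Z\|_p^p\le\|Z\|_4^{p-2}\Tr(Z^2)=O(n^{2+3(p-2)/4})=o(n^p).
$$
Since $\|A\otimes J_n\|_p=n\|A\|_p$ and $\rho_p(A\otimes J_n)=\rho_p(A)$, Lemma~\ref{mirsky} finishes this case.

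{\bf Case 2.} $1<p\le2$. Let $L\to\infty$. By the prime number theorem, we can choose primes $q_e$ $(e\in E)$ such that $L/q_{ww'}\to A_{ww'}$ for each edge $ww'$. For each $e$, choose labels $\ell_e(w)\in\mathbb F_{q_e}$ $(w\in V)$ that are all distinct, except that the two ends of $e$ have the same label. For adjacent $w,w'$, put
$$
D^e_{ww'}=\{\delta\cdot(x,y,xy):x,y\in\mathbb F_{q_e}\},\qquad\text{where }\delta=\ell_e(w')-\ell_e(w).
$$
This set is $\{0\}$ if $ww'=e$ and has $q_e^2$ elements otherwise. Also $D^e_{w'w}=-D^e_{ww'}$. Let $\Omega=\prod_e\mathbb F_{q_e}^3$. Define $G$ on $V\times\Omega$ by joining $(w,\alpha)$ and $(w',\alpha')$ when $ww'\in E$ and $\alpha'_e-\alpha_e\in D^e_{ww'}$ for all $e$. Then $G\to\Gamma(A)$.

Let $\psi_e(x)=\exp(2\pi{\rm i}x/q_e)$. We index the characters of $\mathbb F_{q_e}^3$ by triples $(a,b,c)$ in the usual way. If $ww'\ne e$, then the sum of this character over $D^e_{ww'}$ is
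$$
\sum_{x,y}\psi_e\big(\delta(ax+by+cxy)\big)=q_eF^e_{ww'},\qquad
F^e_{ww'}=\begin{cases}
\psi_e(-\delta ab/c)&\text{if }c\ne0,\\
q_e&\text{if }a=b=c=0,\\
0&\text{otherwise}.
\end{cases}
$$
If $ww'=e$, then the sum is $1$, and we set $F^e_{ww'}=1$. The characters of $\Omega$ diagonalize all blocks of $A(G)$ at once. Hence $(L/\prod_eq_e)A(G)$ is unitarily similar to a direct sum of $V\times V$ matrices $M_\zeta$, one for each character $\zeta=(a_e,b_e,c_e)_{e\in E}$. Here
$$
(M_\zeta)_{ww'}=\frac L{q_{ww'}}\prod_{e\in E}F^e_{ww'}(a_e,b_e,c_e)\quad\text{for }ww'\in E,
$$
and all other entries are zero.

Call $\zeta$ \emph{generic} if every $c_e$ is nonzero. There are $(1-o(1))|\Omega|$ generic characters. For each of them the product above equals $\omega_w\overline{\omega_{w'}}$, where $\omega_w=\prod_e\psi_e(\ell_e(w)a_eb_e/c_e)$. So $M_\zeta$ is unitarily similar to the weighted graph with edge weights $L/q_{ww'}$, which tends to $A$.

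Now fix $ww'\in E$. For each $e$, the sum of $|F^e_{ww'}|^p$ over the triples with $c\ne0$ is $q_e^3-q_e^2$. The sum over the triples with $c=0$ is at most $q_e^2$, because $p\le2$. Therefore
$$
\sum_{\zeta\text{ not generic}}\ \prod_e|F^e_{ww'}|^p\le\prod_eq_e^3-\prod_e(q_e^3-q_e^2)=o(|\Omega|).
$$
As $V$ is fixed, the sum of $\|M_\zeta\|_p^p$ over the non-generic characters is $o(|\Omega|)$. It follows that $\rho_p(G)\to\rho_p(A)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{transfer}]
Start with $A(H)$ and apply Lemma~\ref{step} for $h=1,2,\ldots,l$ in turn, changing $\rho_p$ by less than $\varepsilon/(l+1)$ each time. This gives a weighted graph $B$ with $\Gamma(B)\in\cG_l$ and $\Gamma(B)\to H$. By Lemma~\ref{unweight}, there is a graph $G\to\Gamma(B)$ with $|\rho_p(G)-\rho_p(B)|<\varepsilon/(l+1)$. A homomorphism sends an odd cycle to a closed walk of the same length. Hence $G\in\cG_l$, and $G$ has the required properties.
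\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The upper bound is Theorem~\ref{etz} with $p=2k$. The eigenvalues of $K_r$ are $r-1$ and $-1$, the latter with multiplicity $r-1$. So
$$
\rho_{2k}(K_r)=\frac{(r-1)^{2k-1}}{(r-1)^{2k-1}+1}.
$$
Since $2k$ is even, Theorem~\ref{transfer} applies with $p=2k$, $H=K_r$ and any $l$. It gives $r$-colorable graphs in $\cG_l$ for which $\rho_{2k}$ is arbitrarily close to this value. Letting $r\to\infty$ gives the supremum $1$.
\end{proof}

\section{Further discussions}
Theorem~\ref{transfer} applies equally to the negative side of the spectrum. The Hermitian forms graph on the $d\times d$ Hermitian matrices over $\mathbb F_{q^2}$ has eigenvalues $((-q)^{2d-j}-1)/(q+1)$ for $0\le j\le d$. The multiplicity of the $j$-th one is the number of such matrices of rank $j$, which is $(1+o(1))q^{j(2d-j)}$ as $q\to\infty$; see \cite[Section 9.5]{BCN}. For $d=k+1$, the negative eigenvalue with $j=1$ dominates $\Tr(A^{2k})$. Hence the infimum of $s_k^+/\Tr(A^{2k})$ over $\cG_l$ is $0$ for all $k$ and $l$.

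Our graphs are very large, and we have not estimated their order. In the other direction, if $G\in\cG_k$ has order $n$, then H\"older's inequality and $\cE^+_{2k+1}=\cE^-_{2k+1}$ give
$$
s_k^+\le n^{\frac1{2k+1}}\big(\cE^-_{2k+1}\big)^{\frac{2k}{2k+1}}\le n^{\frac1{2k+1}}s_k^-.
$$

\begin{pb}
For fixed $k$, how fast does the maximum of $s_k^+/s_k^-$ over the $n$-vertex graphs in $\cG_k$ tend to infinity?
\end{pb}

We have proved Theorem~\ref{sharp}(iii) only for large $k$, and some restriction is needed. The graph obtained by attaching a leaf to $C_5$ has $\lambda_1>2.11$ and $\lambda_2=1$, so it violates the inequality for $k=1$.

\begin{pb}
What is the least $k_0$ for which Theorem~\ref{sharp}{\rm(iii)} holds?
\end{pb}

\end{document}
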